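\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\begin{document}

\title{A short-range model with a continuous phase transition and harmonic thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baroni's hyperspherical model has a continuous magnetization with a nonanalytic point, although its free energy is analytic at all temperatures. That model is defined through its level sets and has no local interactions. We show that the same phenomenon occurs for smooth, confining, finite-range lattice potentials. To every model on $\Z^d$ in a broad class, which includes the $\phi^4$ model, we associate a temperature-independent potential on $\Z^{d+1}$ with the same spontaneous magnetization at every temperature. Its partition function is that of harmonic oscillators, and its equipotential hypersurfaces are spheres. In general the extra dimension cannot be avoided. As an application we solve a real-analytic model on $\Z^3$ whose specific heat is constant and whose magnetization vanishes at a critical temperature with exponent $1/8$.
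\end{abstract}

\section{Introduction}

A ferromagnet signals its Curie point in two ways. A spontaneous magnetization appears, and the free energy loses analyticity as a function of the temperature $T$. The two events coincide in the familiar solvable models, and either is commonly taken as the definition of the transition.

The topological approach to phase transitions seeks the origin of both events in the level sets of the potential. Topology changes of these sets have been proposed as a necessary condition for a thermodynamic singularity \cite{fp}; see \cite{km,gfp} for the later debate. Their disconnection enters a sufficient condition for $\Z_2$-symmetry breaking \cite{bc}.

In this setting Baroni \cite{b11} built the \emph{hyperspherical model}, where the two events separate. The free energy is $-T\ln T$, while the magnetization is continuous and vanishes exactly for $T\ge T_c$. The sublevel sets are prescribed globally for each number of degrees of freedom, and the magnetization is computed by assuming ergodicity on their boundary components. The analyticity was left unexplained, and it was suggested that it might be an effect of the abstractness of the model. The later models of \cite{b19} include smooth potentials, but these have infinite range and a singular free energy.

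The closest short-range results come from probabilistic cellular automata. Their histories are Gibbs states in one more dimension, with a trivial partition function \cite{dk,gklm,lms}. Domany \cite{domany} obtained an exact critical point in this way from the kinetic Ising model. However, his couplings follow a curve which is not the temperature line of a fixed Hamiltonian. Toom's automaton \cite{toom,lms} does give a fixed Hamiltonian, with discrete spins, analytic free energy and order at low temperature. Its transition is unsolved and, as far as we know, has not been proved continuous. Recent local models with unbounded variables are ordered at every temperature \cite{lucas,xun}, in one case with an analytic free energy, so they have no ordering transition. We know of no fixed short-range potential for which a continuous ordering transition and an analytic free energy have both been established.

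Here we construct such potentials, and we show that the thermodynamics of the hyperspherical model is compatible with the magnetization curve of any model in a large class. We borrow the use of histories from the works just cited. The new ingredient is an exact local dynamics whose action is a smooth potential divided by $T$, for all $T$ at once. The magnetization is obtained by removing an external field after the thermodynamic limit, with no assumption of ergodicity.

Section~\ref{sec2} fixes the setting. Section~\ref{sec3} contains the general construction and shows that it needs the extra dimension. Section~\ref{sec4} solves an example. The longer proofs are in the appendices.

\section{Basis of the canonical treatment}
\label{sec2}

For a potential $V$ with extensivity parameter $N$, put $M_v^N=\{V\le Nv\}$ and $\Sigma_v^N=\{V=Nv\}$, and let $\beta=1/T$. The configurational partition function is
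\begin{equation}
Z_N=\int e^{-\beta V}=\int e^{-\beta Nv}\,\rmd\,\mathrm{Vol}(M_v^N).
\label{zvol}
\end{equation}
It is unchanged when $V$ is composed with a volume-preserving map, whereas the magnetization has no such invariance. This explains the analyticity found in \cite{b11}: the half-balls of that model are displaced, and their volumes are kept. The difficulty is to do something similar with local interactions.

For a finite list of real numbers, $\|\cdots\|$ denotes one plus their largest absolute value. Positive constants $c,C$ may change from line to line and may depend on the model and on $T$, but never on the volume.

\subsection{The class of models}

A \emph{seed} is a potential for real spins on $X=\Z^d\times\{1,\dots,r\}$ of the form
\begin{equation}
U(q)=\sum_{x\in X}\big(\lambda_xq_x^n+U_x(q)\big),\qquad \lambda_x>0,\quad n\ge2\text{ even},
\label{seed}
\end{equation}
with the following properties.
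\begin{itemize}
\item The terms are covariant under the translations of $\Z^d$.
\item Each $U_x$ is smooth, is even under $q\mapsto-q$, and depends on finitely many spins.
\item The first and second derivatives of $U_x$ are bounded by $C\|q\|^{n-2}$, the norm being taken over those spins.
\end{itemize}
The lattice $\phi^4$ model is a seed with $n=4$.

Two distinct sites are \emph{neighbours} if they occur in a common term. We assume that sites with the same index $i\in\{1,\dots,r\}$ are never neighbours. This can always be arranged by enlarging the unit cell.

Let $\G(T)$ be the set of translation-invariant Gibbs states of $U$ with finite $n$-th moments. The spontaneous magnetization of the seed is
\[
m_U(T)=\sup_{\nu\in\G(T)}m(\nu),\qquad m(\nu)=\frac1r\sum_{i=1}^r\nu(q_{(0,i)}).
\]

We use two standard facts. First, when the Boltzmann weights are positive, a measure with the correct one-site conditional laws is a Gibbs state \cite[Theorem 1.33]{georgii}. Second, spins which do not interact with each other are conditionally independent given the remaining ones. Integrating them out is a bijection onto the Gibbs states of the marginal model, and the inverse draws them from their conditional laws.

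\section{Toward symmetry breaking without thermodynamic singularities}
\label{sec3}

\subsection{The one-spin map}

Fix a site $x$ of the seed. Write $y$ for its spin and $\eta$ for the spins of its neighbours. Let $u(y;\eta)$ be the sum of the terms of (\ref{seed}) containing $y$, plus $A(1+\sum_{x'}\eta_{x'}^n)$. Since $|U_x|\le C\|q\|^{n-1}$, for a large constant $A$ we have
\begin{equation}
u\ge1,\qquad c\|y,\eta\|^n\le u\le C\|y,\eta\|^n,\qquad |\partial_y^2u|\le\kappa u^{2\alpha},
\label{ubounds}
\end{equation}
where $\alpha=\frac12-\frac1n$ and $\kappa$ is a constant. The added term does not affect the one-site Gibbs density $\gamma(y)\propto e^{-\beta u(y;\eta)}$.

Give the spin a momentum $p$, and put $E=p^2/2+u(y;\eta)$. Let it move under Newton's equation, with $\eta$ frozen, for the time
\[
\tau=\tau_0E^{-\alpha},\qquad \kappa\tau_0^2\le1/n.
\]
Call $(y',p')$ the final point. This is a one-spin version of the hybrid Monte Carlo move \cite{hmc}. The dependence of $\tau$ on $E$ is what gives property (b) below for superquadratic potentials.

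\begin{lemma}\label{lem}
For every $\eta$ the following hold.
\begin{enumerate}
\item[(a)] The map $(y,p)\mapsto(y',p')$ preserves $E$ and area, and it sends $(y',-p')$ to $(y,-p)$.
\item[(b)] $\tau/n\le\partial y'/\partial p\le2\tau$, and $p\mapsto y'$ is a diffeomorphism of $\R$.
\item[(c)] $p^2\le C\|y,y',\eta\|^n$.
\item[(d)] For every $\delta>0$, $|y'|^n\le\delta\|y',\eta\|^n+C_\delta(1+p^2+p'^2)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{aA}. By (b) we can regard $p$ as a smooth function $p(y,y';\eta)$. Put $g=\partial p/\partial y'>0$. Neither function depends on $T$. If $p$ is a centred Gaussian variable of variance $T$, then $y'$ has the density
\begin{equation}
k(y,y')=(2\pi T)^{-1/2}\,g(y,y')\,e^{-\beta p(y,y')^2/2},
\label{kernel}
\end{equation}
where we have omitted $\eta$.

By (a), $p(y',y)=-p'$. The identity $\rmd y\wedge\rmd p=\rmd y'\wedge\rmd p'$ then reads $g(y,y')=g(y',y)$. Together with the conservation of $E$, this gives detailed balance at every temperature:
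\begin{equation}
\gamma(y)k(y,y')=\gamma(y')k(y',y).
\label{db}
\end{equation}
Moreover $cE^\alpha\le g\le CE^\alpha$ by (b). Using (c) and (\ref{ubounds}) we obtain
\begin{equation}
|\ln k|\le C\|y,y',\eta\|^n,\qquad k\le C\|y,\eta\|^{n\alpha}e^{-\beta p^2/4}.
\label{kbounds}
\end{equation}

\subsection{The \emph{lifted model}}

Place two real variables $q_z,a_z$ on each site $z=(j,t)$ of $\Z^d\times\Z$. We regard $z$ as a copy of the seed site $x(z)=(j,i)$ with $i\equiv t\pmod r$. The layers $t-r+1,\dots,t$ then contain one copy of each seed site, and their $q$'s form a seed configuration $\xi_t$. Passing from $\xi_{t-1}$ to $\xi_t$ replaces $q_{z^-}$ by $q_z$ for every $z$ in layer $t$, where $z^-=(j,t-r)$.

Let $\eta_z$ be the values of $\xi_t$ on the neighbours of $x(z)$. They lie in the layers $t-r+1,\dots,t-1$. Let $p_z$, $g_z$ and $k_z$ be the functions $p$, $g$ and $k$ of the site $x(z)$, evaluated at $(q_{z^-},q_z;\eta_z)$. The \emph{lift} of $U$ is
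\begin{equation}
V(q,a)=\frac12\sum_z\Big(p_z^2+\frac{a_z^2}{g_z^2}\Big).
\label{lift}
\end{equation}
The variable $a_z$ supplies the Jacobian in (\ref{kernel}), which would otherwise be a term proportional to $T$ in the potential. Gaussian variables of variable stiffness are also used in \cite{b19}, to shape the entropy.

The potential $V$ has finite range and does not depend on $T$. It is smooth, and it is real-analytic if $U$ is. Since $p$ is odd and $g$ is even in $(y,y',\eta)$, it is symmetric under $(q,a)\mapsto(-q,-a)$. It is invariant under $\Z^d\times r\Z$, so grouping $r$ layers makes it translation invariant on $\Z^{d+1}$.

In finite volume we sum (\ref{lift}) over $B=(\Z/L\Z)^d\times\{1,\dots,rL\}$, which has $N=rL^{d+1}$ sites. We call the boundary conditions \emph{fixed} if $q=0$ for $t\le0$, and \emph{periodic} if $t$ is taken modulo $rL$. Both respect the symmetry. Put $S=\sum_{z\in B}q_z$, and let $m_N(T,h)$ be the mean of $S/N$ for the potential $V-hS$. The $a_z$ always have mean zero.

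\begin{theorem}\label{thm1}
Let $V$ be the lift of any seed $U$, and let $T>0$.
\begin{enumerate}
\item[(i)] With either boundary condition, $V$ is stable and confining:
\[
V\ge c\sum_{z\in B}\big(|q_z|^n+|a_z|^{n/(n-1)}\big)-CN.
\]
\item[(ii)] With fixed boundary conditions, $V=|\Phi|^2/2$ for an odd, volume-preserving diffeomorphism $\Phi$ of $\R^{2N}$. Hence the only critical point of $V$ is a nondegenerate minimum, every $\Sigma_v^N$ with $v>0$ is diffeomorphic to $\mathbb S^{2N-1}$, and
\[
Z_N=(2\pi T)^N.
\]
With periodic boundary conditions, $Z_N^{1/N}\to2\pi T$.
\item[(iii)] With either boundary condition, the spontaneous magnetization is that of the seed:
\[
m(T):=\lim_{h\downarrow0}\lim_{L\to\infty}m_N(T,h)=m_U(T).
\]
The inner limit may be read as $\liminf$ or as $\limsup$.
\item[(iv)] Each $\nu\in\G(T)$ is the law of every $\xi_t$ in a Gibbs state $\mu_\nu$ of $V$. Every limit of the translation-averaged finite-volume states, as $L\to\infty$ and $h\downarrow0$, is one of the $\mu_\nu$.
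\end{enumerate}
\end{theorem}

The free energy, average potential and specific heat per site are therefore
\begin{equation}
f=-T\ln(2\pi T),\qquad \bar v=T,\qquad c_v=1.
\label{thermo}
\end{equation}
Up to the unit of volume, these are the thermodynamic functions of the hyperspherical model. They hold whatever the phase diagram of the seed. For instance, they coexist in four dimensions with the exact magnetization curve of the three-dimensional $\phi^4$ model.

We prove here (i) and the first part of (ii). The rest is proved in Appendix~\ref{aB}.

Take fixed boundary conditions and define $\Phi(q,a)=(p_z,a_z/g_z)_{z\in B}$. When the lower layers are given, the map $(q_z,a_z)\mapsto(p_z,a_z/g_z)$ is a diffeomorphism of $\R^2$ by Lemma~\ref{lem}(b). Its Jacobian is $g_z\cdot g_z^{-1}=1$. Thus $\Phi$ is block triangular, can be inverted layer by layer, and has unit Jacobian. The claims about critical points, level sets and $Z_N$ follow from those for $|\cdot|^2/2$. Changes of variables which make an action Gaussian in this way are known as Nicolai maps \cite{nicolai,ps}.

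For (i), let $U_L$ be the seed potential on the torus of side $L$. Sites with the same index do not interact, so the conservation of $E$ gives
\[
U_L(\xi_t)-U_L(\xi_{t-1})=\frac12\sum_{z\text{ in layer }t}(p_z^2-p_z'^2).
\]
Sum over $t$, and use $U_L\ge-CL^d$ and $U_L(0)\le CL^d$. For both boundary conditions this yields $\sum p_z'^2\le\sum p_z^2+CL^d$. Now sum Lemma~\ref{lem}(d) over $B$. Each spin occurs in a bounded number of terms, so for small $\delta$ we get
\begin{equation}
\sum_z|q_z|^n\le C\Big(N+\sum_zp_z^2\Big).
\label{stab}
\end{equation}
Finally, $g_z\le CE_z^\alpha$ and $\frac12+\alpha=\frac{n-1}n$ imply $|a_z|^{n/(n-1)}\le C(a_z^2/g_z^2+E_z)$. The sum of the $E_z$ is bounded by (\ref{ubounds}) and (\ref{stab}), and (i) follows.

\subsection{Necessity of the extra dimension}

One may ask whether additional variables could remove a thermodynamic singularity without raising the dimension. Let $W$ be a translation-invariant, finite-range, temperature-independent potential on $\Z^d$. Its variables are the spins of the seed and finitely many further real variables per cell. Assume that each term of $W$ is bounded in absolute value by the sum, over the cells it involves, of a fixed function $F\ge0$ of the cell variables. Write $e_W$ and $e_U$ for mean energies per cell.

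\begin{proposition}\label{prop}
Let $\mu,\mu'$ be translation-invariant Gibbs states of $W$ at temperatures $T\ne T'$, under which $F$ is integrable. If their $q$-marginals $\nu,\nu'$ belong to $\G(T)$ and $\G(T')$ respectively, then
\[
|e_W(\mu)-e_W(\mu')|\ge|e_U(\nu)-e_U(\nu')|.
\]
\end{proposition}

The proof, an application of the monotonicity of relative entropy, is in Appendix~\ref{aC}. Thus a seed with divergent specific heat cannot be reproduced in its own dimension by such a model with bounded specific heat. The seed of the next section is of this kind, so the dimension $d+1$ in Theorem~\ref{thm1} is optimal.

\section{The \emph{honeycomb model}}
\label{sec4}

To obtain a transition which is provably continuous we need a smooth seed that can be solved. We adapt the bond weights of the honeycomb loop model \cite{dmns}.

Put a real spin $q_x$ on each vertex of the honeycomb lattice and a real spin $b_e$ on each bond. Define
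\[
\rho(q)=\sqrt{1+q^2},\qquad s(q)=\frac q\rho,\qquad \varphi(q)=\frac12(\rho-20)^2,\qquad \psi(Y)=\frac9{10}Ye^{-Y^2/2}.
\]
For the bond $e=xx'$, let $Y_e$ solve
\[
b_e=Y_e+s(q_x)s(q_{x'})\,\psi(Y_e).
\]
Since $|\psi'|\le9/10$ and $|s|<1$, the solution is unique and real-analytic. The seed is
\begin{equation}
U=\sum_x\varphi(q_x)+\frac12\sum_eY_e^2.
\label{honey}
\end{equation}
The functions $\varphi-q^2/2$ and
\[
\tfrac12(Y_e^2-b_e^2)=-ss'Y_e\psi(Y_e)-\tfrac12\big(ss'\psi(Y_e)\big)^2
\]
are even and have bounded first and second derivatives; here $s=s(q_x)$ and $s'=s(q_{x'})$. So (\ref{honey}) is a seed with $d=2$, $n=2$ and $r=5$, each cell containing two vertices and three bonds. We call its lift, which lives on $\Z^3$, the \emph{honeycomb model}.

Let $\langle\cdot\rangle_0$ be the average over one variable $q$ with weight $e^{-\beta\varphi(q)}$, and put
\[
s_2=\langle s^2\rangle_0,\qquad \chi=\frac9{10}(1+T)^{-3/2},\qquad w(T)=\chi s_2.
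\]

\begin{theorem}\label{thm2}
The honeycomb model has a real-analytic, confining, finite-range potential and the thermodynamic functions (\ref{thermo}). The equation $w(T_c)=1/\sqrt3$ has exactly one solution, and $\frac14<T_c<\frac12$. For $T\ge T_c$ we have $m(T)=0$, and the limit state in Theorem~\ref{thm1}(iv) is unique and symmetric. For $T<T_c$,
\begin{equation}
m(T)=\frac1{5(1+w)}\left(\frac{3\langle qs\rangle_0}{s_2^{1/2}}+\frac{(2w-1)\langle qs^3\rangle_0}{s_2^{3/2}}\right)\left(1-\frac{(1-w^2)^3(1+3w^2)}{16w^6}\right)^{1/8}.
\label{mT}
\end{equation}
In particular $m$ is continuous, is positive exactly for $T<T_c$, and is asymptotic to a positive constant times $(T_c-T)^{1/8}$ as $T\uparrow T_c$.
\end{theorem}

By Theorem~\ref{thm1} it suffices to determine $\G(T)$. We do so by decoration and star--triangle transformations \cite{fisher}.

First integrate out $b_e$, using $Y_e$ as the variable:
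\[
\int e^{-\beta Y_e^2/2}\,\rmd b_e=\int e^{-\beta Y^2/2}\big(1+ss'\psi'(Y)\big)\,\rmd Y=\sqrt{2\pi T}\,(1+\chi ss').
\]
The mean of $b_e$ vanishes, because $Y_e$ is odd in $b_e$. Next introduce a spin $\epsilon_e=\pm1$ on each bond, through
\[
1+\chi ss'=\frac12\sum_{\epsilon=\pm1}(1+\sqrt\chi\,\epsilon s)(1+\sqrt\chi\,\epsilon s').
\]
Now integrate out $q_x$. Since $s$ is odd and each vertex has three bonds,
\[
\Big\langle\prod_{i=1}^3(1+\sqrt\chi\,\epsilon_is)\Big\rangle_0=1+w\sum_{i<j}\epsilon_i\epsilon_j=\frac12\sum_{\sigma_x=\pm1}\prod_{i=1}^3(1+\sqrt w\,\epsilon_i\sigma_x).
\]
Finally, summing over $\epsilon_e$ leaves the bond weight $1+w\sigma_x\sigma_{x'}$. This is the honeycomb Ising model with coupling $K$ given by $\tanh K=w$.

Each step removes or adds spins which do not interact with each other, and all weights are positive. The conditional laws of $q_x$ and $b_e$ have uniformly bounded second moments. By the second fact of Section~\ref{sec2}, $\G(T)$ is therefore in bijection with the translation-invariant Gibbs states of this Ising model.

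To compute $m(\nu)$, condition on the Ising spins $\sigma_1,\sigma_2,\sigma_3$ at the three neighbours of $x$. Summing over $\sigma_x$ and the three $\epsilon$'s shows that $q_x$ has density proportional to $e^{-\beta\varphi}\prod_i(1+ws_2^{-1/2}s\sigma_i)$. Put
\[
S_1=\sigma_1+\sigma_2+\sigma_3,\qquad S_3=\sigma_1\sigma_2\sigma_3,\qquad \mathcal N=1+w^2\sum_{i<j}\sigma_i\sigma_j.
\]
Then
\begin{align*}
\E[q_x\mid\sigma_1,\sigma_2,\sigma_3]&=\big(s_2^{-1/2}\langle qs\rangle_0\,wS_1+s_2^{-3/2}\langle qs^3\rangle_0\,w^3S_3\big)/\mathcal N,\\
\E[\sigma_x\mid\sigma_1,\sigma_2,\sigma_3]&=(wS_1+w^3S_3)/\mathcal N,\\
S_1&=\big((1+2w^2)S_1+3w^2S_3\big)/\mathcal N,
\end{align*}
the last line being an algebraic identity.

Let $M$, $A_1$ and $A_3$ be the means of $\sigma_x$, $S_1/\mathcal N$ and $S_3/\mathcal N$, averaged over the two vertices of a cell. The last two lines give $wA_1+w^3A_3=M$ and $(1+2w^2)A_1+3w^2A_3=3M$. Hence
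\[
wA_1=\frac{3M}{2(1+w)},\qquad w^3A_3=\frac{(2w-1)M}{2(1+w)}.
\]
Vertices are two of the five sites in a cell. So $m(\nu)$ equals $M$ times the first two factors of (\ref{mT}). Their product is positive when $w>1/2$.

We now use the exact solution of the honeycomb Ising model \cite{houtappel,naya}. Its spontaneous magnetization vanishes for $w\le1/\sqrt3$, and then the Gibbs state is unique \cite{lml}. For $w>1/\sqrt3$ the largest value of $M$ is that of the plus state, which by Naya's formula is the last factor of (\ref{mT}). The expression under the root has a simple zero at $w=1/\sqrt3$. Appendix~\ref{aD} shows that $w(T)-1/\sqrt3$ has a single zero $T_c$, that it is positive below $T_c$ and negative above, and that $w'(T_c)<0$. This proves Theorem~\ref{thm2}.

The same transformations show that the free energy of the seed differs from that of the Ising model at $w(T)$ by an analytic function. Its specific heat therefore diverges logarithmically at $T_c$ \cite{houtappel}. The lift keeps the magnetization and removes this divergence.

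\section{Concluding remarks and outlooks}

The separation between symmetry breaking and thermodynamic singularities found in \cite{b11} survives in real-analytic, finite-range, translation-invariant models. More generally, the magnetization curve of every seed occurs together with one and the same free energy and one and the same topology of level sets.

The reason is visible in the map $\Phi$. It preserves volumes, so by (\ref{zvol}) the thermodynamics is harmonic. Its inverse is not local: each $q_z$ is obtained by iterating the one-spin map through all the lower layers. The magnetization is thus a nonlocal function of independent Gaussian variables, and it can be singular in their variance.

The results have some limits. The statement on critical points and spheres concerns fixed boundary conditions, although the free energy and the magnetization are the same with periodic ones. The interactions involve several spins and are not of the pair form assumed in \cite{fp}. Finally, Proposition~\ref{prop} does not exclude a two-dimensional example built in some other way. We leave open whether a continuous transition with an analytic free energy can occur for scalar pair interactions, or for smooth confining potentials in two dimensions.

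\appendix

\section{Proof of Lemma~\ref{lem}}
\label{aA}

Primes on $u$ denote derivatives in $y$.

(a) The map is the time-one flow of the Hamiltonian $\tau_0E^{1-\alpha}/(1-\alpha)$, so it preserves $E$ and area. Reversibility follows because $E$ is even in $p$.

(b) Let $Y(s)$, $0\le s\le\tau$, be the Newtonian trajectory. Along it $u\le E$, so $|u''(Y)|\le\kappa E^{2\alpha}\le1/(n\tau^2)$. Every solution of $\ddot\zeta=-u''(Y)\zeta$ therefore satisfies
\begin{equation}
|\ddot\zeta|\le\frac{\max|\zeta|}{n\tau^2}.
\label{lin}
\end{equation}
Take $\zeta=\partial Y/\partial p$ at fixed $s$, so that $\zeta(0)=0$ and $\dot\zeta(0)=1$. Then $|\zeta(s)-s|\le\max|\zeta|/(2n)$. This gives $\max|\zeta|\le2\tau$ and $|\zeta(\tau)-\tau|\le\tau/n$. Now
\[
\frac{\partial y'}{\partial p}=\zeta(\tau)-\alpha\tau\frac{pp'}E.
\]
Since $|pp'|\le2E$, the last term is at most $(1-2/n)\tau$ in absolute value, and the bounds follow. The map is onto because $2\alpha<1$ makes $\int\tau\,\rmd p$ diverge at both ends.

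(c) Let $y_0$ be the value of $y'$ at $p=0$. Then $u(y_0)\le u(y)$, so $|y_0|\le C\|y,\eta\|$. By (b),
\[
|y'-y_0|\ge\frac{\tau_0}n|p|\big(p^2/2+u(y)\big)^{-\alpha}.
\]
Either $p^2\le u(y)$, or the right side is at least $c|p|^{2/n}$. Both cases give (c).

(d) Put $\bar p=\max(|p|,|p'|)$ and apply (\ref{lin}) to $\zeta=\dot Y$. This function differs from its linear interpolation by at most $\max|\zeta|/(8n)$, so $\max|\zeta|\le2\bar p$. At some intermediate time $\dot\zeta=(p'-p)/\tau$. Hence
\[
|u'(y')|=|\dot\zeta(\tau)|\le4\bar p/\tau.
\]
Write $K=\|y',\eta\|$. Using $E\le\bar p^2+CK^n$ and $|u'(y')-n\lambda_xy'^{\,n-1}|\le CK^{n-2}$, we get
\[
|y'|^{n-1}\le C\big(K^{n-2}+\bar p^{\,2-2/n}+\bar pK^{n/2-1}\big)\le\delta K^{n-1}+C_\delta\big(1+\bar p^{\,2-2/n}\big)
\]
by Young's inequality. Raising this to the power $n/(n-1)$ and renaming $\delta$ gives (d).

\section{The magnetization of the lifted model}
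\label{aB}

We complete the proof of Theorem~\ref{thm1}. The use of entropy and time reversal to recognize Gibbs states goes back to Holley and K\"unsch \cite{holley,kunsch}. We need a finite-volume version for unbounded spins, which we give in full. Relative entropy is denoted by $D$.

Given $q$, the $a_z$ are independent centred Gaussians of variance $Tg_z^2$. Integrating them out leaves the weight $(2\pi T)^N\prod_zk_z$, so we work with $q$ alone. Steps 1--4 concern fixed boundary conditions. Then $P=\prod_{z\in B}k_z$ is the density of a Markov chain, under which the $p_z$ are independent centred Gaussians of variance $T$. The state in a field $0\le h\le1$ is $Q\propto Pe^{\beta hS}$.

\paragraph{Step 1: moments and entropy.}
By (\ref{stab}), $\E_P\exp(2\delta\sum|q_z|^n)\le e^{CN}$ for small $\delta$. By symmetry, $\E_Pe^{\beta hS}\ge1$. Since $\beta|q|\le\delta|q|^n+C$, it follows that $\E_Q\exp(\delta\sum|q_z|^n)\le e^{CN}$. Jensen's inequality and $D(Q\|P)\le\beta h\,\E_QS$ now give
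\begin{equation}
\E_Q\sum_z|q_z|^n\le CN,\qquad D(Q\|P)\le ChN+o(N).
\label{ent}
\end{equation}
The term $o(N)$, uniform in $h$, is included for use in Step 5.

\paragraph{Step 2: time reversal.}
Let $\pi$ be the Gibbs density of $U_L$, and put $\tilde k_z=k(q_z,q_{z^-};\eta_z)$. Define
\[
\tilde P=\pi(\xi_{rL})\prod_{z\in B,\;t>r}\tilde k_z.
\]
This is the probability density obtained by drawing the top $r$ layers from $\pi$ and then generating the others downward. By (\ref{db}), the product of $k_z/\tilde k_z$ over layer $t$ is $\pi(\xi_t)/\pi(\xi_{t-1})$. Therefore, using (\ref{kbounds}),
\[
\ln\frac P{\tilde P}=-\ln\pi(0)+\sum_{z\in B,\;t\le r}\ln\tilde k_z\le CL^d+C\sum_{z\in B,\;t\le r}|q_z|.
\]
By H\"older's inequality and (\ref{ent}), the $Q$-mean of the right side is $o(N)$. Hence
\begin{equation}
D(Q\|\tilde P)\le ChN+o(N).
\label{entback}
\end{equation}

\paragraph{Step 3: the limit states.}
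Take any sequence with $L\to\infty$ and $h\to0$, and average $Q$ over the translations in $\Z^d\times r\Z$ belonging to the box. By (\ref{ent}), a subsequence converges to an invariant measure $\mu$ with finite $n$-th moments. Since $n>1$, the magnetizations converge as well.

Fix $z=(j,t)$. We claim that, for bounded continuous local functions $G$,
\begin{align}
\mu(G)&=\mu\Big(\int G|_{q_z=y}\;k(q_{z^-},y;\eta_z)\,\rmd y\Big)&&\text{if $G$ depends on layers $\le t$,}\label{fw}\\
\mu(G)&=\mu\Big(\int G|_{q_{z^-}=y}\;k(q_z,y;\eta_z)\,\rmd y\Big)&&\text{if $G$ depends on layers $\ge t-r$.}\label{bw}
\end{align}

Let $\Delta$ be $G$ minus the integral in (\ref{fw}). It is bounded, continuous and local. Consider its translates in $B$, discarding the $O(L^d)$ which are too close to the bottom or the top. Divide the horizontal positions into a bounded number of classes, so that translates at different positions of one class have horizontally disjoint supports.

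Fix a class. Generate $P$ layer by layer, drawing the sites of that class last in each layer. The translates of $\Delta$ belonging to the class are then bounded martingale differences. By Hoeffding's lemma their sum $\mathcal D$ satisfies $\ln\E_Pe^{\theta\mathcal D}\le C\theta^2N$ for all real $\theta$. The entropy inequality gives
\[
\theta\,\E_Q\mathcal D\le D(Q\|P)+C\theta^2N.
\]
Divide by $N$, pass to the limit using (\ref{ent}), and let $\theta\to0$ from either side. Summing over the classes gives $\mu(\Delta)=0$, which is (\ref{fw}). The same argument with $\tilde P$, generated downward, and with (\ref{entback}) proves (\ref{bw}). Both are identities between measures, so they extend to nonnegative measurable $G$.

Let $f\ge0$ be a local function of $\xi_{t-1}$. Apply both identities to
\[
G=f\,\frac{\gamma(q_z)}{k(q_{z^-},q_z;\eta_z)}.
\]
Equation (\ref{fw}) gives $\mu(G)=\mu(f)$. Equations (\ref{bw}) and (\ref{db}) give $\mu(G)=\mu\big(\int f|_{q_{z^-}=y}\,\gamma(y)\,\rmd y\big)$. So $\xi_{t-1}$ has the correct one-site conditional law at every site whose index is $t$ modulo $r$. These sites do not interact, and are therefore conditionally independent with laws $\gamma$.

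By (\ref{fw}), given the lower layers, the spins of layer $t$ are drawn independently from the kernels $k$. Each kernel preserves $\gamma$, so $\xi_t$ has the same law as $\xi_{t-1}$. The common law $\nu$ of all the $\xi_t$ thus has the correct conditional law at every site, and $\nu\in\G(T)$. In particular $\G(T)$ is not empty.

Conversely, for the same reason each $\nu\in\G(T)$ is preserved by every layer update. It defines a two-sided stationary chain $\mu_\nu$, and we have shown that $\mu=\mu_\nu$ for some $\nu$. Restore the Gaussian variables $a_z$. In $\mu_\nu$, the conditional density of finitely many variables given the others is proportional to the product of the transition densities containing them, that is, to $e^{-\beta V}$ (compare \cite{gklm}). This proves (iv).

The function $m_N(T,h)$ increases with $h$. Choosing a diagonal sequence, we conclude that
\[
\lim_{h\downarrow0}\limsup_{L\to\infty}m_N(T,h)\le m_U(T).
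\]

\paragraph{Step 4: the lower bound.}
Take $\nu\in\G(T)$. Let $R$ be the $q$-marginal of $\mu_\nu$ on a box identified with $B$. Write $k_z^\infty$ for the kernel evaluated with the neighbours of $z$ in the infinite lattice, and order the sites layer by layer. The $R$-law of $q_z$ given the earlier sites of $B$ is a mixture of the densities $k_z^\infty$. The chain rule and the convexity of $D$ give
\[
D(R\|P)\le\sum_{z\in B}\mu_\nu(\ln k_z^\infty-\ln k_z)=O(L^d).
\]
Indeed, only boundary terms differ from zero, and they are bounded by (\ref{kbounds}) and the moments of $\nu$.

Convexity in $h$ and the entropy inequality then yield
\[
\beta hN\,m_N(T,h)\ge\ln\E_Pe^{\beta hS}\ge\beta hN\,m(\nu)-O(L^d).
\]
Thus $\liminf_Lm_N(T,h)\ge m_U(T)$ for every $h>0$, and (iii) follows.

\paragraph{Step 5: periodic boundary conditions.}
Let $\Pi$ be the product of the $k_z$ with periodic boundary conditions, and put $\Xi(h)=\int\Pi e^{\beta hS}$. The partition function at $h=0$ is $(2\pi T)^N\Xi(0)$. By (\ref{kbounds}), $|\ln(\Pi/P)|\le C\sum(1+|q_z|^n)$, the sum being over the first and last $r$ layers. Using $R$ as a trial measure, we get
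\begin{equation}
\ln\Xi(h)\ge\beta hN\,m(\nu)-O(L^d).
\label{per}
\end{equation}
In particular $\ln\Xi(h)\ge\ln\Xi(0)\ge-O(L^d)$, the first inequality holding by symmetry.

By (\ref{kbounds}) and (\ref{stab}), $\Pi\le\exp(CN-c\sum|q_z|^n)$. As in Step 1, $Q=\Pi e^{\beta hS}/\Xi(h)$ then satisfies the moment bound in (\ref{ent}). By periodicity the bound holds site by site. Consequently
\[
0\le D(Q\|P)=\beta h\,\E_QS-\ln\Xi(h)+\E_Q\ln(\Pi/P)\le ChN-\ln\Xi(0)+O(L^d).
\]
At $h=0$ this shows that $\ln\Xi(0)=O(L^d)$, which completes (ii). For general $h$ it gives the entropy bound in (\ref{ent}), so Steps 2 and 3 apply unchanged. The lower bound on $m_N$ follows from (\ref{per}) and $\beta hNm_N\ge\ln\Xi(h)-\ln\Xi(0)$.

\section{Proof of Proposition~\ref{prop}}
\label{aC}

Let $J(\mu,\mu')=D(\mu\|\mu')+D(\mu'\|\mu)$, and let $\Lambda$ be a cube of $L^d$ cells. For the Gibbs laws of $W$ in $\Lambda$ at $\beta$ and $\beta'$, with boundary conditions $\omega$ and $\omega'$, the partition functions cancel in $J$. What remains is the difference between their expectations of $\beta'W_\Lambda(\cdot|\omega')-\beta W_\Lambda(\cdot|\omega)$.

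Average over independent $\omega\sim\mu$ and $\omega'\sim\mu'$. The joint convexity of $J$ and the integrability of $F$ give
\begin{equation}
J(\mu_\Lambda,\mu'_\Lambda)\le(\beta'-\beta)\big(e_W(\mu)-e_W(\mu')\big)L^d+O(L^{d-1}).
\label{Jup}
\end{equation}

For a lower bound, remove from $\Lambda$ a shell as thick as the range of $U$. Let $\gamma_\omega,\gamma'_\omega$ be the Gibbs laws of $U$ in the interior at $\beta,\beta'$, given the shell $\omega$. Let $Z(\omega),Z'(\omega)$ be their partition functions. The chain rule gives $D(\nu_\Lambda\|\nu'_\Lambda)\ge\int D(\gamma_\omega\|\gamma'_\omega)\,\nu(\rmd\omega)$, and likewise with the roles exchanged. Adding the two inequalities,
\[
J(\nu_\Lambda,\nu'_\Lambda)\ge(\beta'-\beta)\big(e_U(\nu)-e_U(\nu')\big)L^d-O(L^{d-1})+(\nu'-\nu)(\ln Z)+(\nu-\nu')(\ln Z').
\]
By Jensen's inequality,
\[
\ln Z(\omega')-\ln Z(\omega)\ge-\beta\,\gamma_\omega\big(U(\cdot|\omega')-U(\cdot|\omega)\big).
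\]
The right side contains only boundary terms. Averaging over $\omega\sim\nu$ and $\omega'\sim\nu'$ gives $(\nu'-\nu)(\ln Z)\ge-O(L^{d-1})$. The term with $Z'$ is bounded in the same way.

Taking marginals decreases $J$. Dividing by $L^d$ and letting $L\to\infty$, we obtain
\[
(\beta'-\beta)\big(e_W(\mu)-e_W(\mu')\big)\ge(\beta'-\beta)\big(e_U(\nu)-e_U(\nu')\big).
\]
The right side is nonnegative, by (\ref{Jup}) applied to $W=U$. This proves the proposition.

\section{The critical temperature of the honeycomb model}
\label{aD}

For $T\ge1/2$ we have $w<\chi<0.49<1/\sqrt3$. From now on let $T\le1/2$. Since $|\rmd q/\rmd\rho|\ge1$, the normalization satisfies $\int e^{-\beta\varphi}\rmd q\ge\sqrt{2\pi T}$.

The set $\{\rho<10\}$ has length less than $20$, and $\varphi\ge50$ on it. Hence
\[
1-s_2=\langle\rho^{-2}\rangle_0\le\frac1{100}+\frac{20\,e^{-50/T}}{\sqrt{2\pi T}}<0.011.
\]
For $T\le1/4$ this gives $w>0.64\times0.989>1/\sqrt3$.

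Next we bound $\langle\varphi\rangle_0$. On $\{\rho\ge2\}$ we have $|\rmd q/\rmd\rho|<2$, so this set contributes at most $2T\le1$. The set $\{\rho<2\}$ has length less than $4$, and $\varphi e^{-\beta\varphi}\le T/e$, so it contributes less than $1$. Thus $\langle\varphi\rangle_0<2$.

For $1/4\le T\le1/2$ it follows that
\[
\frac{\rmd s_2}{\rmd T}=\frac{\langle\rho^{-2}\rangle_0\langle\varphi\rangle_0-\langle\rho^{-2}\varphi\rangle_0}{T^2}<0.352,
\qquad
\frac{\rmd\ln w}{\rmd T}<-\frac3{2(1+T)}+\frac{0.352}{0.989}<0.
\]
So $w$ crosses $1/\sqrt3$ exactly once, inside $(1/4,1/2)$, and with negative derivative.

\end{document}
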